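\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gw}{gw}
\DeclareMathOperator{\Skew}{skew}
\DeclareMathOperator{\Sym}{sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\grad}{grad}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
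\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\frakr}{\mathfrak{r}}
\newcommand{\frakD}{\mathfrak{D}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\dCE}{\mathbf{d}}
\newcommand{\ADM}{\mathrm{ADM}}
\newcommand{\hotimes}{\mathbin{\hat\otimes}}

\begin{document}

\title[The structure functions of general relativity]
{The structure functions of general relativity\\ cannot be removed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{83C05; 17B65, 53D17, 53D20, 70S15}
\keywords{general relativity, constraint algebra, diffeomorphism symmetry, hamiltonian Lie algebroid, linearly compact Lie algebra}

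\begin{abstract}
We show that in spacetime dimension $n\geq 4$ no local redefinition of the constraints of general relativity, and no local reformulation with finitely many auxiliary fields, turns the gauge transformations of the initial data into a Lie algebra action near a spacetime of constant curvature. Nor are the constraints the momentum section of a local hamiltonian Lie algebroid over the ADM phase space. Both statements follow from a rigidity theorem: a Lie algebra that implements the diffeomorphism symmetry has growth at least $n$, and in the case of equality its complexification maps onto a Lie algebra of spacetime vector fields that contains all divergence-free ones.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}

In Yang--Mills theory the constraints on the initial data are the components of a momentum map. General relativity is different. Its initial data on a hypersurface $\Sigma$ are a riemannian metric $q$ and a conjugate momentum $\pi$, which form the ADM phase space. Every lapse function $N$ and shift vector field $X$ define a constraint function $\calH[N,X]$, and the Poisson bracket
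\begin{equation}
\label{eq:Dirac}
  \{\calH[N,0],\calH[N',0]\}=\calH[0,\,N\grad_q N'-N'\grad_q N]
\end{equation}
contains the metric. Because of these \emph{structure functions} the constraints do not span a Lie algebra. This has obstructed the reduction and the quantization of the theory since the work of Dirac \cite{Dir58}.

By itself, Eq.~\eqref{eq:Dirac} proves little, since it refers to one choice of generators and one choice of variables. We may replace the constraints by field dependent linear combinations, add redundant ones, or pass to triads, connections, and other auxiliary fields. In three spacetime dimensions such a change does remove the structure functions: it turns general relativity into a Chern--Simons theory \cite{AT86,Wit88}. The real question is whether anything of this kind is possible in four dimensions.

Blohmann \cite{Blo23} avoids the hypersurface and shows that the Lie algebra of all spacetime vector fields has a homotopy momentum map. He also recalls the conjecture, made in his work with Weinstein \cite{BW24}, that the constraints on a hypersurface are the momentum section of a hamiltonian Lie algebroid. Two questions remain. Can the symmetry be brought back to the hypersurface, as a Lie algebra or as a hamiltonian Lie algebroid? And could another Lie algebra take the place of the spacetime vector fields? We answer both questions for local constructions that are smooth near a spacetime of constant curvature. The answer to the first is no. The answer to the second is that no smaller Lie algebra will do, and that every Lie algebra of the same size acts on spacetime by vector fields.

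\subsection{Content and main results}

In Sec.~\ref{sec:Real} we define what it means for a Lie algebra $L$ to realize the diffeomorphism symmetry (Def.~\ref{def:Real}). The Lie algebra acts on a space of solutions, its elements transform the metric by field dependent vector fields, and neither the Killing fields nor the gravitons of the vacuum may be lost. The action is allowed to be reducible. We show in Prop.~\ref{prop:Primitive} that every realization provides a primitive of a 2-cocycle built from the Weyl tensor.

In Sec.~\ref{sec:Rigid} we evaluate this cocycle on complex null waves and obtain an obstruction (Prop.~\ref{prop:Obstruction}). Together with the structure theory of Cartan and Guillemin it yields the first main result, Thm.~\ref{thm:Rigid}. In spacetime dimension $n\geq4$ the growth of $L$, which is roughly the number of variables on which the gauge parameters depend, is at least $n$. If it equals $n$, then $L_\bbC$ maps onto a Lie algebra of formal spacetime vector fields that contains all divergence-free ones.

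Sec.~\ref{sec:Constraints} contains the second main result, Thm.~\ref{thm:Canonical}. In no local canonical formulation of general relativity with finitely many fields do the gauge transformations close with field independent structure constants, not even on the constraint set. Neither are they the anchor of a local hamiltonian Lie algebroid with an irreducible momentum section. For the ADM phase space this disproves the conjecture of Blohmann and Weinstein in its local form (Cor.~\ref{cor:ADM}). The results hold for every cosmological constant, and no covariance of the redefinitions is assumed. In Sec.~\ref{sec:Hypotheses} we discuss the hypotheses and say what is not covered.

\subsection{Relation to previous work}

The brackets~\eqref{eq:Dirac} were explained by the geometry of hypersurface deformations in \cite{BK72,Tei73} and by the passage from spacetime to phase space in \cite{LW90}. They are the brackets of a Lie algebroid over a space of paths of metrics \cite{BFW13}, and of a Lie--Rinehart algebra derived from the BV-BFV formalism \cite{BSW23}. It is explained in \cite{BSW23} that neither structure is hamiltonian, and that the natural candidate for a Lie algebroid over the ADM phase space satisfies the axioms only on the constraint set; see also \cite{BDS24}. It is often said that the constraints do not come from a group action. As far as we know, the existing arguments concern the standard generators or particular candidates, and none excludes all local redefinitions.

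Lie algebras have been obtained by giving up one of our hypotheses. Regular first class constraints can be abelianized \cite{HT92}, in general nonlocally in space. Isham and Kucha\v{r} \cite{IK85} represent all spacetime vector fields on an extended phase space. The combinations of constraints found in \cite{BrK95,Mar96} form a Lie algebra, but are degenerate or singular on the constraint set. There is a local redefinition in spherical symmetry \cite{GP13}, where there are no gravitons. On a null hypersurface the diffeomorphisms tangent to it give rise to a hamiltonian action and a hamiltonian Lie algebroid \cite{HMRS26}.

The uniqueness theorems for interacting spin 2 fields \cite{Wal86,BDGH01} determine the gauge structure up to field dependent redefinitions of the parameters. We ask which Lie algebras occur within this equivalence class. That the divergence-free vector fields suffice is the basis of unimodular gravity \cite{BDN82}.

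Several tools are borrowed. Sec.~\ref{sec:Curv} recalls the beginning of the Calabi complex \cite{Cal61,Kha17}. The waves of Sec.~\ref{sec:Waves} are complex versions of Robinson's null fields \cite{Rob61}. Prop.~\ref{prop:Obstruction} is in the spirit of the vanishing theorems for zero curvature representations \cite{Marv93} and for characteristic cohomology \cite{BBH95}. The method of restricting a local Lie algebra by its growth and the Cartan--Guillemin theorem comes from the classification of Lie pseudoalgebras and conformal algebras \cite{BDK01,FK02}. The passage from a flat connection with parallel torsion to a Lie algebra, used in Sec.~\ref{sec:Constraints}, is known for finite dimensional Lie algebroids \cite{Bla06}.

\subsection{Conventions}

The spacetime $M$ has dimension $n\geq 4$. We fix a lorentzian metric $g_0$ of constant sectional curvature $\varkappa$, which may be zero, and consider the Einstein equations $\mathrm{Ric}(g)=(n-1)\varkappa\, g$. We also fix a point $x\in M$. Unless stated otherwise, functions, tensors, and sections are formal power series at $x$.

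We write $\calW$ for the vector fields and $\calS$ for the symmetric 2-tensors. The Killing fields of $g_0$ are denoted by $\frakk\subset\calW$, those that vanish at $x$ by $\frakh$, and the radical of $\frakk$ by $\frakr$. For $\varkappa=0$ the radical consists of the translations. Otherwise $\frakk_\bbC\cong\so(n+1,\bbC)$ is simple and $\frakr=0$. Tensors are $\frakk$-modules by the Lie derivative.

A pro-manifold is the limit of a sequence of surjective submersions of finite dimensional manifolds. A map of pro-manifolds is smooth if each of its components is a smooth function of finitely many coordinates. Its derivative in the direction $\phi$ is denoted by $\delta_\phi$. Differential operators have finite order. Their coefficients may depend smoothly on the point and on a finite jet of the fields.

The Chevalley--Eilenberg differential is denoted by $\dCE$. We regard a linear map $f$ of modules as a 0-cochain, so that $(\dCE f)(k)=k\circ f-f\circ k$. For the composition of cochains with values in linear maps we have the Leibniz rule $\dCE(ff')=(\dCE f)f'+(-1)^{\deg f}f\,\dCE f'$.

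\subsection{Brief review of linearly compact Lie algebras}

A topological vector space is \textbf{linearly compact} if it is a product of finite dimensional discrete spaces. All our products are countable. Examples are the spaces of formal sections of vector bundles and the tangent spaces of pro-manifolds. Derivatives of smooth maps are continuous in this topology. We will use the following standard facts \cite{Gui68}.
\begin{itemize}
\item[(LC1)] A continuous linear map has closed image and is open onto it. A continuous linear map on a closed subspace has a continuous extension.
\item[(LC2)] A continuous bilinear map with finite dimensional target factors through finite dimensional quotients by open subspaces. Every open subspace of a linearly compact Lie algebra contains an open subalgebra.
\item[(LC3)] If $V_1\supset V_2\supset\ldots$ are closed subspaces and $b$ is a continuous linear map with finite dimensional target, then $b(V_i)=b(\bigcap_j V_j)$ for large $i$.
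\end{itemize}

\begin{Definition}
Let $L$ be a linearly compact Lie algebra with continuous dual $L^*$. Its \textbf{growth} $\gw(L)$ is the infimum of all $d\geq0$ such that
\[
  \dim\bigl(V'+V\cdot V'+\ldots+V^j\cdot V'\bigr)=O(j^d)
\]
for all finite dimensional subspaces $V\subset L$ and $V'\subset L^*$, where $L$ acts by the coadjoint representation.
\end{Definition}

Growth does not change under complexification.

\begin{Lemma}
\label{lem:Growth}
Let $L$ be the space of formal sections of a finite rank vector bundle over a $d$-dimensional manifold, with a Lie bracket given by a bidifferential operator. Then $\gw(L)\leq d$.
\end{Lemma}
\begin{proof}
If the bracket has order $p$, then $L$ maps the functionals of $i$-jets to functionals of $(i+p)$-jets. The space of $i$-jets has dimension $O(i^d)$.
\end{proof}

Let $\calO_m$ be the complex formal power series and $W_m$ the complex formal vector fields in $m$ variables. A subalgebra of $W_m$ is \textbf{transitive} if its values at the origin span $\bbC^m$. For the following theorem see \cite{Gui68,Blat70}, and also \cite[Sec.~6]{BDK01} and \cite[Sec.~2]{FK02}.

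\begin{Theorem}[Cartan, Guillemin]
\label{thm:CG}
Let $L$ be a complex linearly compact Lie algebra.
\begin{itemize}
\item[(i)] Let $I'$ be the largest ideal of $L$ contained in a given open subalgebra. There is a finite chain of closed ideals $L=I_0\supset I_1\supset\ldots\supset I'$ such that every $I_j/I_{j+1}$ is abelian or a minimal closed ideal of $L/I_{j+1}$.
\item[(ii)] A non-abelian minimal closed ideal of $L$ is isomorphic to $S\hotimes\calO_m$, where $S$ is a simple linearly compact Lie algebra and $m\geq 0$. Its continuous derivations form the Lie algebra
\[
  \frakD=(\Der S\hotimes\calO_m)\rtimes W_m\,.
\]
The adjoint action $L\to\frakD$ is continuous and the image of $L$ in $W_m$ is transitive.
\item[(iii)] Either $S$ is finite dimensional and $\Der S=S$, or $S$ is one of the following infinite dimensional transitive subalgebras of some $W_l$: all of $W_l$, or the vector fields that preserve a volume form, a symplectic form, or a contact structure. In these cases $\Der S$ consists of the vector fields in $W_l$ that preserve the same structure, the forms only up to a constant factor.
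\end{itemize}
\end{Theorem}

\section{Realizations of the diffeomorphism symmetry}
\label{sec:Real}

The Killing fields of $g_0$ form a Lie algebra, but a perturbation of the metric deforms their brackets by curvature terms. In Sec.~\ref{sec:Curv} we express this deformation as a 2-cocycle $c$ of $\frakk$. In Sec.~\ref{sec:RealDef} we define realizations. A Lie algebra that realizes the symmetry has the same bracket at every field, so it must absorb the deformation. Prop.~\ref{prop:Primitive} makes this precise.

\subsection{The curvature cocycle}
\label{sec:Curv}

Let $\nabla$ be the Levi-Civita connection of $g_0$. Its curvature is $R(X,Y)=\varkappa\, X\wedge Y$, where $(X\wedge_g Y)Z=g(Y,Z)X-g(X,Z)Y$ and the subscript is dropped for $g=g_0$. We identify 2-tensors with endomorphisms by $g_0$.

For $h\in\calS$ let $\calR(h)$ be the derivative of $R_g(X,Y)-\varkappa\,X\wedge_gY$ at $g_0$ in the direction $h$. It is an algebraic curvature tensor. It is trace-free if and only if $h$ lies in the space $\calZ$ of solutions of the linearized Einstein equations. The action of vector fields on $g_0$ is denoted by
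\[
  \Xi:\calW\longrightarrow\calS\,,\qquad \Xi(v)=-\Lie_vg_0\,.
\]

\begin{Definition}
The space $\calN$ of \textbf{gravitons} consists of the trace-free algebraic curvature tensors $C$ that satisfy the Bianchi identity $d^\nabla C=0$.
\end{Definition}

The bundle $TM\oplus\so(TM)$ carries the flat connection
\[
  (v,\psi)\longmapsto\bigl(\nabla_Xv-\psi X,\ \nabla_X\psi-R(X,v)\bigr)\,,
\]
whose parallel sections are the pairs $(a,\nabla a)$ with $a\in\frakk$. We use it to identify forms with values in this bundle with $\frakk$-valued forms. The covariant exterior derivative then becomes $d$, and the action of $a\in\frakk$ becomes $\Lie_a+\ad a$. Let $\Gamma_h(X)$ be the derivative of the Levi-Civita connection in the direction $h$. We define a $\frakk$-valued function and a $\frakk$-valued 1-form by
\[
  \calJ(v)=(v,\Skew\nabla v)\,,\qquad
  \calA(h)(X)=\bigl(\tfrac12hX,\ \Skew\Gamma_h(X)\bigr)\,.
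\]
The maps $\calJ$, $\calA$, $\calR$, and $\Xi$ are $\frakk$-equivariant.

\begin{Lemma}
\label{lem:Calabi}
We have $d\calJ(v)=\calA(\Lie_vg_0)$ and $d\calA(h)=(0,\calR(h))$. The map $\calR$ induces a bijection $\calZ/\Xi(\calW)\to\calN$.
\end{Lemma}
\begin{proof}
For $h=\Lie_vg_0$ we have $\Sym\nabla v=\frac12h$ and $\Gamma_h(X)=\nabla_X\nabla v-R(X,v)$, which gives the first equation. For general $h$ we have $\Sym\Gamma_h(X)=\frac12\nabla_Xh$. Hence the first component of $d\calA(h)(X,Y)$ is $\Gamma_h(X)Y-\Gamma_h(Y)X=0$. The second component is
\[
  \Skew\,(d^\nabla\Gamma_h)(X,Y)-\tfrac{\varkappa}{2}(X\wedge hY-Y\wedge hX)\,.
\]
This is the skew part of $\calR(h)(X,Y)$, which is already skew.

It follows that $\calR\,\Xi=0$ and $\calR(\calZ)\subset\calN$. If $\calR(h)=0$, then $\calA(h)=d(v,\psi)$ by the formal Poincar\'e lemma. The symmetric part of the first component of this equation is $h=\Lie_vg_0$.

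Let $C\in\calN$. The form $(0,C)$ is closed by the two Bianchi identities, so it has a primitive. By adding a term $d(0,\psi)=(-\psi,\nabla\psi)$ we can make the first component of the primitive symmetric, say equal to $\frac12h$. Then the primitive differs from $\calA(h)$ by a form $(0,\psi')$ with $\psi'(X)$ skew and $\psi'(X)Y=\psi'(Y)X$. This forces $\psi'=0$, so that $C=\calR(h)$.
\end{proof}

Evaluation at $x$ turns these forms into cochains of $\frakk$, with values in linear maps to $\frakk$. For $a,a'\in\frakk$ and an algebraic curvature tensor $C$ we set
\[
  j(v)=\calJ(v)\big|_x\,,\qquad
  \alpha(a)h=\calA(h)(a)\big|_x\,,\qquad
  c(a,a')C=-\bigl(0,C(a,a')\bigr)\big|_x\,.
\]
We call $c$ the \textbf{curvature cocycle}. Note that $c(a,a')C$ lies in $\frakh$ and depends only on the values of $a$, $a'$, and $C$ at $x$.

\begin{Lemma}
\label{lem:Cochains}
The map $j$ is the identity on $\frakk$. Moreover, $\dCE j=\alpha\,\Xi$ and $\dCE\alpha=c\,\calR$.
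\end{Lemma}
\begin{proof}
For $a\in\frakk$ the function $\calJ(a)$ is constant with value $a$. By equivariance, $\calJ([a,v])=\Lie_a\calJ(v)+[a,\calJ(v)]$. Therefore $(\dCE j)(a)v=-d\calJ(v)(a)|_x$. In the same way we obtain, for $\lambda=\calA(h)$,
\[
  (\dCE\alpha)(a,a')h
  =\bigl(-(\Lie_a\lambda)(a')+(\Lie_{a'}\lambda)(a)-\lambda([a,a'])\bigr)\big|_x
  =-d\lambda(a,a')\big|_x\,.
\]
Now apply Lem.~\ref{lem:Calabi}.
\end{proof}

\subsection{Realizations by a Lie algebra}
\label{sec:RealDef}

Let $\calC$ be a pro-manifold with base point $\Phi_0$, which we think of as the formal solutions of some formulation of the theory near a vacuum. Let $L$ be a linearly compact Lie algebra. Consider smooth maps
\[
  \rho:\calC\times L\to T\calC\,,\qquad
  G:\calC\to J^\infty_x\mathrm{Lor}\,,\qquad
  \beta:\calC\times L\to\calW\,,
\]
where $\rho$ and $\beta$ are linear in $L$, every $\rho(\xi)$ is a vector field on $\calC$, and $J^\infty_x\mathrm{Lor}$ is the space of formal lorentzian metrics. Assume that $G(\Phi_0)=g_0$. At the base point we write
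\[
  T=T_{\Phi_0}\calC\,,\qquad r=\rho_{\Phi_0}\,,\qquad b=\beta_{\Phi_0}\,,\qquad
  \dot G=T_{\Phi_0}G\,,\qquad K=\ker r\,.
\]
If $\rho$ is an action, then the stabilizer $K$ is a closed subalgebra. It acts on $T$ by $k\cdot\phi=-\delta_\phi\rho(k)$, and $r:L\to T$ is $K$-equivariant.

\begin{Definition}
\label{def:Real}
These data are a \textbf{realization} of the diffeomorphism symmetry by $L$ if the following conditions hold.
\begin{itemize}
\item[(R0)] $\rho([\xi,\eta])=[\rho(\xi),\rho(\eta)]$.
\item[(R1)] $\rho(\xi)\cdot G=-\Lie_{\beta(\xi)}G$.
\item[(R2)] $\beta([\xi,\eta])=[\beta(\xi),\beta(\eta)]+\rho(\xi)\cdot\beta(\eta)-\rho(\eta)\cdot\beta(\xi)$.
\item[(R3)] $b(K)=\frakk$.
\item[(R4)] There is a continuous $K$-equivariant linear map $\sigma:\calN\to T/r(L)$ such that $\calR\,\dot G\,\sigma=\mathrm{id}$. Here $K$ acts on $\calN$ through $b$.
\end{itemize}
We speak of a \textbf{first order realization} if (R0) and (R2) are required to hold only at $\Phi_0$, and to first order at $\Phi_0$ when $\xi,\eta\in K$.
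\end{Definition}

Conditions (R0)--(R2) say that $(G,\beta)$ is a morphism from the action Lie algebroid of $L$ to that of the vector fields acting on metrics. We will see in Lem.~\ref{lem:Automatic} that (R2) is automatic in local theories. Condition (R3) says that the vacuum has all the symmetries of $g_0$. Condition (R4) says that the gravitons are among the linearized solutions modulo gauge. It leaves room for further modes, such as matter fields. First order realizations will be needed only for Lie algebroids.

\begin{Example}
\label{ex:Standard}
Let $\calC$ be the formal Einstein metrics, $L=\calW$, and $G$, $\beta$ the obvious maps. This is the realization used in \cite{Blo23}. We obtain a second one by restricting to Einstein metrics with the volume form of $g_0$ and to divergence-free vector fields. It satisfies (R4), since the trace of a perturbation can be removed by a vector field. In both cases $\gw(L)=n$.
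\end{Example}

\subsection{A primitive of the curvature cocycle}

Fix a first order realization and set $\theta(k)\phi=-\delta_\phi\beta(k)$ for $k\in K$ and $\phi\in T$.

\begin{Lemma}
\label{lem:Linear}
The map $b:K\to\frakk$ is a homomorphism. As cochains of $K$,
\begin{equation}
\label{eq:Linear}
  \dot G\,r=\Xi\,b\,,\qquad
  \dCE\dot G=-\Xi\,\theta\,,\qquad
  \dCE b=-\theta\,r\,,\qquad
  \dCE\theta=0\,.
\end{equation}
In particular, if $\calR\dot G$ induces a bijection $T/r(L)\to\calN$, then (R4) holds.
\end{Lemma}
\begin{proof}
The first equation is (R1) at $\Phi_0$. Differentiating (R1) for $k\in K$ in the direction $\phi$ gives
\[
  \dot G(k\cdot\phi)=\Lie_{bk}\,\dot G\phi+\Xi\,\theta(k)\phi\,,
\]
which is the second. Condition (R2) at $\Phi_0$ reads $b[k,\xi]=[bk,b\xi]+\theta(k)\,r\xi$. This is the third equation, and it shows that $b$ is a homomorphism on $K$. Differentiating (R2) for $k,k'\in K$ gives
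\[
  \theta([k,k'])\phi=[bk,\theta(k')\phi]-[bk',\theta(k)\phi]
  +\theta(k)(k'\cdot\phi)-\theta(k')(k\cdot\phi)\,,
\]
which is the fourth. The first two equations show that $\calR\dot G$ vanishes on $r(L)$ and is equivariant. If the induced map is bijective, its inverse is continuous by (LC1).
\end{proof}

Let $K_0=\ker(b|_K)$. By (R3) we can view $\frakk=K/K_0$ as a submodule of the $K$-module $L/K_0$. We pull back the cochains $j$, $\alpha$, $c$ to $K$.

\begin{Proposition}
\label{prop:Primitive}
There is a continuous bilinear map $\tau:K\times\calN\to L/K_0$ such that $\dCE\tau=c$ as cochains of $K$ with values in $\Hom(\calN,L/K_0)$.
\end{Proposition}
\begin{proof}
Consider the 1-cochain $\alpha'=\alpha\,\dot G-j\,\theta$ with values in $\Hom(T,\frakk)$. By Lem.~\ref{lem:Cochains} and Eq.~\eqref{eq:Linear},
\begin{align*}
  \dCE\alpha'&=c\,\calR\dot G+\alpha\,\Xi\,\theta-\alpha\,\Xi\,\theta=c\,\calR\dot G\,,\\
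  \alpha'r&=\alpha\,\Xi\,b-j\,\theta\,r=(\dCE j)\,b+j\,\dCE b=\dCE(jb)\,.
\end{align*}
The projection $\mathrm{pr}:L\to L/K_0$ is equivariant and agrees with $jb$ on $K=\ker r$. By (LC1) there is a continuous linear map $\nu:T\to L/K_0$ with $jb-\mathrm{pr}=\nu\,r$. Then
\[
  (\alpha'-\dCE\nu)\,r=\dCE(jb-\nu\,r)=\dCE\,\mathrm{pr}=0\,,
\]
so that $\alpha'-\dCE\nu$ descends to $T/r(L)$. The cochain $\tau=(\alpha'-\dCE\nu)\,\sigma$ satisfies $\dCE\tau=c\,\calR\dot G\sigma=c$.
\end{proof}

\section{Rigidity of the diffeomorphism symmetry}
\label{sec:Rigid}

From here on we need only the homomorphism $b:K\to\frakk$ and the primitive $\tau$. Both can be complexified. In this section all spaces are therefore complex, and we keep their names.

The idea is the following. Suppose that a subalgebra of $K$ moves $x$ along a surface and acts on a finite dimensional quotient of $L$ that still detects the Lorentz algebra. Then $\tau$ is a differential operator along the surface, and it exhibits a component of the Weyl tensor as a divergence. In Sec.~\ref{sec:Waves} we construct gravitons for which this component is an arbitrary function, so that this cannot happen. On the other hand, we show in Sec.~\ref{sec:RigidThm} that a Lie algebra of small growth always has such a subalgebra.

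\subsection{Null waves}
\label{sec:Waves}

\begin{Lemma}
\label{lem:Waves}
Let $X_1,X_2\in T_xM$ be linearly independent. There are functions $u^1,u^2$ that vanish at $x$ and a function $\chi_0$ that does not, such that $B=du^1\wedge du^2$ satisfies $B(X_1,X_2)\neq0$ and
\[
  C_f=f(u^1,u^2)\,\chi_0\,B\otimes B
\]
lies in $\calN$ for every power series $f$ in two variables.
\end{Lemma}
\begin{proof}
Since $n\geq4$, there are totally null 2-planes in $T_x^*M$. Their bivectors span $\wedge^2T_x^*M$, because this space is irreducible under $\mathrm{O}(n,\bbC)$. So we can choose such a plane $\calY$ whose bivector does not vanish on $(X_1,X_2)$.

Let $\eta$ be the value of $g_0$ at $x$ and choose a covector $\ell$ with $\eta(\ell,\ell)=-\varkappa$. If $n\geq5$, we choose it orthogonal to $\calY$, which is possible because $\calY^\perp/\calY$ is non-zero and non-degenerate. There are coordinates centered at $x$ in which
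\[
  g_0=\Omega^{-2}\eta\,,\qquad\Omega=1+\ell_ax^a\,,
\]
since the right hand side has constant curvature $\varkappa$. Let $u^1,u^2$ be linear functions whose differentials span $\calY$. For every function $\chi$ the tensor $\chi\,B\otimes B$ is an algebraic curvature tensor, since $B\wedge B=0$. It is trace-free, since $\calY$ is totally null.

It remains to solve the Bianchi identity. Let $\Upsilon=-d\log\Omega$ and $dx_e=\eta_{ea}dx^a$. A 1-form $y$ with constant coefficients satisfies $\nabla_ey=-\Upsilon_e\,y-y_e\Upsilon+\eta(\Upsilon,y)\,dx_e$. We apply this to $du^1$ and $du^2$ and use $B\wedge du^i=0$ to obtain
\begin{equation}
\label{eq:Bianchi}
  d^\nabla(\chi\,B\otimes B)
  =\bigl(B\wedge(d\chi-2\chi\Upsilon)\bigr)\otimes B
  +\chi\,(B\wedge dx^e)\otimes(dx_e\wedge\iota_\Upsilon B)\,,
\end{equation}
where $\iota_\Upsilon B=\eta(\Upsilon,du^1)\,du^2-\eta(\Upsilon,du^2)\,du^1$.

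For $n\geq5$ we have $\iota_\Upsilon B=0$. Then~\eqref{eq:Bianchi} vanishes for $\chi=\Omega^{-2}f(u^1,u^2)$.

For $n=4$ we write $\eta=2\,du^1dw^1+2\,du^2dw^2$. Since $du^i\wedge\iota_\Upsilon B=\eta(\Upsilon,du^i)B$, the last term of~\eqref{eq:Bianchi} equals
\[
  \chi\sum_i\eta(\Upsilon,du^i)\,(B\wedge dw^i)\otimes B=\chi\,(B\wedge\Upsilon)\otimes B\,.
\]
Then~\eqref{eq:Bianchi} vanishes for $\chi=\Omega^{-1}f(u^1,u^2)$.
\end{proof}

\subsection{The obstruction}

The \textbf{rank} of a subalgebra of $\frakk$ is the dimension of the space of its values at $x$.

\begin{Proposition}
\label{prop:Obstruction}
Consider a first order realization. Let $\frakq\subset K$ be a subalgebra and $U\subset L$ an open subspace such that
\[
  [\frakq,U]\subset U\qquad\text{and}\qquad b(U\cap K)\subset\frakr\,.
\]
Then $b(\frakq)$ has rank at most $1$.
\end{Proposition}
\begin{proof}
Let $K_1=\{k\in K\mid bk\in\frakr\}$, which is an ideal of $K$ containing $K_0$. The quotient $Q=L/(U+K_1)$ is a finite dimensional $\frakq$-module. It contains $K/K_1=\frakk/\frakr$, because $(U+K_1)\cap K=K_1$. We compose the cochain $\tau$ of Prop.~\ref{prop:Primitive} with the projection to $Q$ and restrict it to $\frakq$. By (LC2) there is a number $p$ such that $\tau(k)C\in Q$ depends only on the $p$-jet of $C$ at $x$, for all $k$.

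Suppose that $k_1,k_2\in\frakq$ are such that $a_1=bk_1$ and $a_2=bk_2$ are linearly independent at $x$. Let $t=(t_1,t_2)$ be formal variables with partial derivatives $\partial_1,\partial_2$. On every $\frakq$-module we have the series of operators $\Psi=e^{t_1k_1}e^{t_2k_2}$. It satisfies $\partial_i\Psi=\Psi\zeta_i$, where
\[
  \zeta_1=e^{-t_2\ad k_2}\,k_1\,,\qquad\zeta_2=k_2\,,\qquad
  \partial_1\zeta_2-\partial_2\zeta_1=-[\zeta_1,\zeta_2]\,.
\]
In the module $\Hom(\calN,Q)$ we therefore have
\begin{equation}
\label{eq:Div}
  \partial_1\bigl(\Psi\cdot\tau(\zeta_2)\bigr)-\partial_2\bigl(\Psi\cdot\tau(\zeta_1)\bigr)
  =\Psi\cdot(\dCE\tau)(\zeta_1,\zeta_2)
  =\Psi\cdot c(\zeta_1,\zeta_2)\,.
\end{equation}
On $\calN$ the operator $\Psi^{-1}$ is the pullback by $\varphi_t=\mathrm{Fl}^{a_1}_{-t_1}\circ\mathrm{Fl}^{a_2}_{-t_2}$, where $\mathrm{Fl}$ denotes the formal flow. Hence $(\Psi\cdot\lambda)(C)=\Psi\,\lambda(\varphi_t^*C)$ for $\lambda\in\Hom(\calN,Q)$.

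We evaluate~\eqref{eq:Div} on the gravitons $C_f$ of Lem.~\ref{lem:Waves} for $X_i=a_i(x)$. Since $B(X_1,X_2)\neq0$, the map $t\mapsto(u^1,u^2)(\varphi_t(x))$ is a formal change of coordinates. So
\[
  \tilde f(t)=f(u^1,u^2)(\varphi_t(x))
\]
is an arbitrary power series in $t$. By the chain rule, the $p$-jet of $\varphi_t^*C_f$ at $x$ is a linear differential operator of order at most $p$ applied to $\tilde f$. It follows that
\[
  \bigl(\Psi\cdot\tau(\zeta_i)\bigr)(C_f)=P_i\tilde f
\]
for differential operators $P_1,P_2$ with coefficients in $Q[[t]]$. The cocycle $c$ depends only on the value of $\varphi_t^*C_f$ at $x$, which is $\tilde f\cdot(\varphi_t^*C_1)|_x$. Thus Eq.~\eqref{eq:Div} becomes the identity of differential operators
\[
  \partial_1\circ P_2-\partial_2\circ P_1=z\,,
\]
where $z\in Q[[t]]$ acts by multiplication. We take formal adjoints of the components and apply them to the constant function $1$. This gives $z=0$.

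On the other hand, $z(0)$ is the class in $\frakk/\frakr$ of $c(a_1,a_2)C_1$. This is the Killing field that vanishes at $x$ and whose derivative there is $-\chi_0\,B(X_1,X_2)\,B\neq0$. Since $\frakh\cap\frakr=0$, we conclude that $z(0)\neq0$, which is a contradiction.
\end{proof}

\subsection{The rigidity theorem}
\label{sec:RigidThm}

We need two elementary lemmas.

\begin{Lemma}
\label{lem:Rank}
A subalgebra $\mathfrak{p}\subset\frakk$ of rank at most $1$ has codimension at least $n$, with equality only for $\mathfrak{p}=\frakh$.
\end{Lemma}
\begin{proof}
If the rank is $0$, then $\mathfrak{p}\subset\frakh$. If it is $1$, then $\mathfrak{p}\cap\frakh$ preserves a line in $T_xM$. The stabilizer of a line in $\so(n,\bbC)$ has codimension at least $n-2$. So $\codim\mathfrak{p}\geq(n-1)+(n-2)>n$.
\end{proof}

\begin{Lemma}
\label{lem:Jets}
Let $V\subset W_d$ be a subspace whose values at the origin span $\bbC^d$. If $w\in W_d$ and all brackets $[v_1,[\ldots[v_i,w]\ldots]]$ with $v_1,\ldots,v_i\in V$ and $i\leq j$ vanish at the origin, then the $j$-jet of $w$ is zero.
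\end{Lemma}
\begin{proof}
If the lowest order term of $w$ has degree $i$, then the value of an $i$-fold bracket at the origin is the derivative of this term in the directions $v_1(0),\ldots,v_i(0)$. One of these derivatives is not zero.
\end{proof}

\begin{Theorem}
\label{thm:Rigid}
Let $n\geq4$ and let the linearly compact Lie algebra $L$ have a first order realization of the diffeomorphism symmetry. Then
\[
  \gw(L)\geq n\,.
\]
If $\gw(L)=n$, there is a continuous homomorphism $\Pi:L_\bbC\to\calW_\bbC$ that agrees with $b$ on the stabilizer $K$ and whose image contains all vector fields that are divergence-free for $g_0$.
\end{Theorem}
\begin{proof}
As before we drop the subscript $\bbC$. For a closed ideal $I\subset L$ let $\frakk_I=b(I\cap K)$, which is an ideal of $\frakk$. Every non-zero ideal of $\frakk$ contains $\frakr$ and has rank $n$. An ideal that is not contained in $\frakr$ commutes with no non-zero ideal. For $\varkappa\neq0$ this holds because $\frakk$ is simple. For $\varkappa=0$ it holds because $\frakr$ is irreducible under $\frakh$ and is its own centralizer.

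\emph{Step 1: If $\frakk_I\subset\frakr$, then $\frakk_I=0$.}
The ideal $I$ is the intersection of a decreasing sequence of open subspaces. By (LC3) one of them satisfies $b(U\cap K)=\frakk_I\subset\frakr$. For $\frakq=I\cap K$ we have $[\frakq,U]\subset I\subset U$. By Prop.~\ref{prop:Obstruction} the ideal $\frakk_I$ has rank at most $1$, so it is zero. Consequently, two non-zero ideals of the form $\frakk_I$ never commute.

\emph{Step 2: A simple factor.}
By (LC2) and (LC3) there is an open subalgebra $L'$ with $b(L'\cap K)=0$. Consider the corresponding chain of ideals of Thm.~\ref{thm:CG}(i). The ideal $\frakk_{I_j}$ is $\frakk$ at the beginning of the chain and zero at its end. Choose $j$ with $\frakk_{I_j}\neq0$ and $\frakk_{I_{j+1}}=0$. Let $J=I_j/I_{j+1}$ and let
\[
  Z=\{\xi\in L\mid[\xi,I_j]\subset I_{j+1}\}
\]
be the kernel of the action of $L$ on $J$. Then $\frakk_Z$ commutes with $\frakk_{I_j}$, so that $\frakk_Z=0$ by Step 1. In particular $I_j\not\subset Z$, which means that $J$ is not abelian. By Thm.~\ref{thm:CG}(ii) we have $J\cong S\hotimes\calO_m$ and a continuous homomorphism $\Pi:L\to\frakD$ with kernel $Z$ and $\Pi(I_j)=S\hotimes\calO_m$.

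\emph{Step 3: The number of variables.}
Let $l$ be as in Thm.~\ref{thm:CG}(iii), and $l=0$ if $S$ is finite dimensional. In either case $\frakD$ acts by formal vector fields in $l+m$ variables. Let $\frakD_0$ be the subalgebra of elements whose vector field vanishes at the origin. Let $\frakD^i$ be the open subspace of elements all of whose coefficients vanish to order $i$. Then $[\frakD_0,\frakD^i]\subset\frakD^i$ and $\bigcap_i\frakD^i=0$. We set
\[
  \frakq=K\cap\Pi^{-1}(\frakD_0)\,,\qquad U=\Pi^{-1}(\frakD^i)\,.
\]
For large $i$ we have $b(U\cap K)=\frakk_Z=0$ by (LC3). Prop.~\ref{prop:Obstruction} shows that $b(\frakq)$ has rank at most $1$.

If $S$ were finite dimensional, then $I_j\cap K\subset\frakq$, and $b(\frakq)\supset\frakk_{I_j}$ would have rank $n$. Hence $l\geq1$ and $\frakD\subset W_{l+m}$. The image of $\Pi$ is transitive, because $S$ is transitive in $W_l$ and the image of $L$ in $W_m$ is transitive. By Lem.~\ref{lem:Rank},
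\begin{equation}
\label{eq:Codim}
  n\leq\dim\frakk/b(\frakq)=\dim K/(\frakq+K_0)\leq\dim K/\frakq\leq l+m\,.
\end{equation}

\emph{Step 4: Growth.}
Choose a finite dimensional $V\subset L$ such that the values of $\Pi(V)$ at the origin span $\bbC^{l+m}$. Let $V'\subset L^*$ be spanned by the components of $\xi\mapsto\Pi(\xi)(0)$. By Lem.~\ref{lem:Jets}, the dimension of $V'+\ldots+V^i\cdot V'$ is at least the dimension of the space of $i$-jets of $\Pi(L)$. In each of the four cases of Thm.~\ref{thm:CG}(iii), the dimension of the space of $i$-jets of $S$ grows like $i^l$. As $\Pi(L)$ contains $S\hotimes\calO_m$, we obtain
\[
  \gw(L)\geq l+m\geq n\,.
\]

\emph{Step 5: The case of equality.}
If $\gw(L)=n$, then equality holds throughout~\eqref{eq:Codim}. So $b(\frakq)=\frakh$, $K_0\subset\frakq$, and $\Pi(K)$ is transitive. The ideal $\Pi(K_0)$ of $\Pi(K)$ vanishes at the origin, so it is zero by Lem.~\ref{lem:Jets}. Thus $\Pi|_K$ factors through a transitive formal action of $\frakk$ with isotropy algebra $\frakh$. Such an action is unique up to a change of coordinates \cite{GS64}. We can therefore identify $W_{l+m}$ with $\calW$ in such a way that $\Pi|_K=b$.

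The elements of $\frakD$ are projectable to the last $m$ variables. Hence $\frakh$ preserves an $l$-dimensional subspace of $T_xM$, which forces $l=n$ and $m=0$. Moreover, $\frakh$ preserves neither a hyperplane nor a non-zero 2-form up to a factor. So $S$ is not the contact or the symplectic algebra. Either $S=\calW$, or $S$ consists of the vector fields that preserve some volume form. In the second case $\frakk$ preserves this form up to a constant factor. Since $\frakk$ is perfect and transitive, the form is invariant and thus a constant multiple of the volume form of $g_0$.
\end{proof}

\begin{Remark}
By Lem.~\ref{lem:Growth}, the second part of the theorem applies to every realization by a local Lie algebra on spacetime. Ex.~\ref{ex:Standard} shows that its conclusion cannot be strengthened to surjectivity. The Lie algebra of an internal gauge symmetry has a pointwise bracket and therefore growth $0$. So for $n\geq4$ no change of variables makes general relativity a gauge theory of an internal symmetry.
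\end{Remark}

\section{The constraints of general relativity}
\label{sec:Constraints}

We now return to the initial value problem and to real coefficients. Gauge parameters on a hypersurface depend on $n-1$ variables, which is one fewer than Thm.~\ref{thm:Rigid} requires. We must show that a Lie algebra of constraints, or a hamiltonian Lie algebroid, would give rise to a first order realization. Sec.~\ref{sec:CanForm} provides the maps $G$ and $\beta$, and Sec.~\ref{sec:HamLA} extracts a Lie algebra from the algebroid.

\subsection{Canonical formulations}
\label{sec:CanForm}

Let $\Sigma$ be a spacelike hypersurface through $x$. Sections of bundles over $\Sigma$ are formal power series at $x$, as before. The momentum constraint can be solved for the derivatives $\partial_1\pi^{i1}$. The energy constraint can be solved for $\partial_1^2q_{22}$, whose coefficient is a non-zero multiple of $q^{11}q^{22}-(q^{12})^2$. By recursion on the number of $x^1$-derivatives, the Taylor coefficients of the constraints are therefore part of a coordinate system on the space of formal Cauchy data. It follows that the formal solutions form a pro-manifold $\calC_\ADM$, that its tangent spaces are the solutions of the linearized constraints, and that the linearized constraint operator is surjective.

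A pair $e=(N,X)$ of lapse and shift deforms the Cauchy data by a vector field $\rho_\ADM(e)$ on $\calC_\ADM$, which is the hamiltonian vector field of $\calH[e]$. We say that Cauchy data are a \textbf{vacuum} if they are induced on $\Sigma$ by $g_0$.

\begin{Definition}
\label{def:Canonical}
A \textbf{canonical formulation} of general relativity near $\Phi_0$ consists of:
\begin{itemize}
\item a finite dimensional fibre bundle $F\to\Sigma$ and a system of differential equations for its sections, the constraints, whose formal solutions near the solution $\Phi_0$ form a pro-manifold $\calC$;
\item a finite rank vector bundle $E\to\Sigma$ of gauge parameters and a differential operator $\rho_\Phi$ that maps its sections linearly to vector fields on $\calC$;
\item a differential operator $p:\calC\to\calC_\ADM$ such that $p(\Phi_0)$ is a vacuum, and a differential operator $A_\Phi$ that maps sections of $E$ linearly to lapses and shifts, such that $Tp\circ\rho_\Phi=\rho_\ADM\circ A_\Phi$.
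\end{itemize}
At $\Phi_0$ we require:
\begin{itemize}
\item[(C1)] Every $e$ with $\rho_\ADM(e)=0$ is of the form $A\xi$ with $\rho(\xi)=0$.
\item[(C2)] $Tp$ induces a bijection $T\calC/\operatorname{im}\rho\to T\calC_\ADM/\operatorname{im}\rho_\ADM$.
\end{itemize}
\end{Definition}

These conditions say that the formulation has the same vacuum symmetries and the same linearized physical modes as general relativity. They are implied by a local equivalence of the two gauge theories. No symplectic structure is needed, and the gauge parameters may be redundant.

\begin{Example}
\label{ex:Canonical}
The ADM formulation is a canonical formulation with $p$ and $A$ the identity. So is the formulation by triads, or by Ashtekar--Barbero variables, since the fibres of $p$ are the orbits of the local rotations generated by the Gauss constraint. We may also add lapse and shift as pure gauge fields. In any canonical formulation we can redefine the gauge parameters, that is, compose $\rho$ and $A$ with a field dependent differential operator that is surjective on formal sections at $\Phi_0$. The result is again a canonical formulation.
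\end{Example}

Data in $\calC_\ADM$ have a unique formal development $G_\ADM=-dt^2+q(t)$ in gaussian coordinates. It is an Einstein metric, and its Taylor coefficients in $t$ are differential operators of the data. Every $e=(N,X)$ extends uniquely to a vector field $v_e$ that preserves the gaussian form of the metric, namely
\[
  v_e=N\partial_t+X(t)\,,\qquad X(0)=X\,,\qquad\partial_tX(t)=\grad_{q(t)}N\,.
\]
Then $\Lie_{v_e}G_\ADM$ is a gaussian solution of the linearized Einstein equations with Cauchy data $\rho_\ADM(e)$. Such solutions are determined by their data, so that
\begin{equation}
\label{eq:Gauss}
  \rho_\ADM(e)\cdot G_\ADM=\Lie_{v_e}G_\ADM\,.
\end{equation}
For a canonical formulation we define $G=G_\ADM\circ p$ and $\beta(\xi)=-v_{A\xi}$.

\begin{Lemma}
\label{lem:Complete}
These maps satisfy (R1) and (R3), and $\calR\dot G$ induces a bijection $T/\operatorname{im}r\to\calN$.
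\end{Lemma}
\begin{proof}
Condition (R1) follows from Eq.~\eqref{eq:Gauss}, and it implies $b(K)\subset\frakk$. A Killing field preserves the gaussian form, so it is equal to some $v_e$ with $\rho_\ADM(e)=0$. Now (R3) follows from (C1).

Every $h\in\calZ$ can be made gaussian by adding some $\Lie_vg_0$, since this requires only the solution of ordinary differential equations in $t$. It is then the image under $TG_\ADM$ of its Cauchy data. If a gaussian solution is equal to $\Lie_vg_0$, then $v$ is of the form $v_e$ and the Cauchy data are $\rho_\ADM(e)$. So $TG_\ADM$ induces a bijection $T\calC_\ADM/\operatorname{im}\rho_\ADM\to\calZ/\Xi(\calW)$. The claim follows from (C2) and Lem.~\ref{lem:Calabi}.
\end{proof}

A \textbf{field dependent parameter} is a differential operator from the fields to the sections of $E$.

\begin{Lemma}
\label{lem:Automatic}
Let $a$, $a'$, $a''$ be field dependent parameters, where $a$ and $a''$ also depend on a section $\xi$ of $E$ through a linear differential operator. If $[\rho(a),\rho(a')]=\rho(a'')$ on $\calC$ for all $\xi$, then
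\[
  \beta(a'')=[\beta(a),\beta(a')]+\rho(a)\cdot\beta(a')-\rho(a')\cdot\beta(a)\,.
\]
\end{Lemma}
\begin{proof}
Fix $\Phi\in\calC$ and let $\Delta(\xi)$ be the difference of the two sides at $\Phi$. Applying $[\rho(a),\rho(a')]=\rho(a'')$ to $G$ and using (R1), we find that $\Delta(\xi)$ is a Killing field of $G(\Phi)$. The Killing fields form a finite dimensional space. Every Taylor coefficient of $\Delta$ in $t$ is therefore a linear differential operator on $\Sigma$ with finite dimensional image. The same is true of its iterated commutators with coordinate functions. So its leading coefficients are multiplication operators with finite dimensional image, and they vanish. Hence $\Delta=0$.
\end{proof}

\subsection{Hamiltonian Lie algebroids}
\label{sec:HamLA}

We recall the definition from \cite{BW24}. Consider a Lie algebroid with anchor $\rho$ over a manifold with a closed 2-form $\omega$, and let $\gamma(a)=\iota_{\rho a}\omega$. A connection $D$ and a section $\mu$ of the dual bundle make the Lie algebroid \textbf{hamiltonian} if
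\begin{itemize}
\item[(H1)] $D\gamma=0$,
\item[(H2)] $D\mu=\gamma$,
\item[(H3)] $\rho a\cdot\langle\mu,a'\rangle-\rho a'\cdot\langle\mu,a\rangle-\langle\mu,[a,a']\rangle=-\omega(\rho a,\rho a')$.
\end{itemize}
Let $R^D$ be the curvature of $D$ and let $\calT(a,a')=D_{\rho a}a'-D_{\rho a'}a-[a,a']$ be its torsion.

\begin{Lemma}
\label{lem:Ham}
In a hamiltonian Lie algebroid we have $\langle\mu,R^D\rangle=0$ and $\langle\mu,D\calT\rangle=0$.
\end{Lemma}
\begin{proof}
The first equation is $D^2\mu=D\gamma=0$. Let $\omega_\rho(a,a')=\omega(\rho a,\rho a')$. By (H2), condition (H3) is equivalent to $\langle\mu,\calT\rangle=\omega_\rho$. Since $\omega$ is closed and $\rho$ preserves brackets,
\[
  \gamma([a,a'])=-d\bigl(\omega_\rho(a,a')\bigr)+\iota_{\rho a}\,d(\gamma a')-\iota_{\rho a'}\,d(\gamma a)\,.
\]
Condition (H1) says that $d(\gamma a)(\phi,\phi')=\gamma(D_\phi a)(\phi')-\gamma(D_{\phi'}a)(\phi)$. Inserting this, we obtain $\gamma(\calT(a,a'))(\phi)=(D_\phi\omega_\rho)(a,a')$, that is, $\langle D\mu,\calT\rangle=D\langle\mu,\calT\rangle$. This is the second equation.
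\end{proof}

In field theory the base is the space of smooth sections of $F\to\Sigma$ and the fibre is the space of smooth sections of $E$. We call a hamiltonian Lie algebroid \textbf{local} if the anchor, the bracket of constant sections, and the 1-form $\vartheta$ in $D=\delta+\vartheta$ are differential operators in all arguments, and if $\omega$ and $\langle\mu,\xi\rangle=\int_\Sigma\mu(\Phi)\,\xi$ are integrals of differential operators. The gauge parameters are taken with compact support in the integrals. The axioms are understood as identities of differential operators, modulo divergences under the integral, so that they can be evaluated on formal sections. The momentum section is \textbf{irreducible} at a formal zero $\Phi_0$ if $\phi\mapsto\delta_\phi\mu$ is surjective on formal sections. We have seen that the ADM constraints are irreducible.

\begin{Lemma}
\label{lem:Flat}
If the momentum section of a local hamiltonian Lie algebroid is irreducible at $\Phi_0$, then $R^D$ and $D\calT$ vanish at $\Phi_0$, and $-\calT_{\Phi_0}$ is a bidifferential Lie bracket on the formal sections of $E$.
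\end{Lemma}
\begin{proof}
By Lem.~\ref{lem:Ham} and partial integration, $R^D_\Phi(\phi_1,\phi_2)^\dagger\mu(\Phi)=0$ for all $\Phi$, where $\dagger$ is the formal adjoint. We differentiate at $\Phi_0$, where $\mu$ vanishes. This shows that $R^D_{\Phi_0}(\phi_1,\phi_2)^\dagger$ annihilates every $\delta_\phi\mu$, so it is zero. The same argument applies to the operator $(D_{\phi_1}\calT)(\xi,\,\cdot\,)$. The Jacobi identity now follows from the Bianchi identity
\[
  \sum_{\mathrm{cyclic}}R^D(\rho a,\rho a')\,a''
  =\sum_{\mathrm{cyclic}}\Bigl((D_{\rho a}\calT)(a',a'')+\calT\bigl(\calT(a,a'),a''\bigr)\Bigr)\,.
  \qedhere
\]
\end{proof}

\subsection{The structure functions cannot be removed}

\begin{Theorem}
\label{thm:Canonical}
Let $n\geq4$ and consider any canonical formulation of general relativity, with any cosmological constant.
\begin{itemize}
\item[(i)] There is no field independent bidifferential Lie bracket on the sections of $E$ such that $[\rho(\xi),\rho(\eta)]=\rho([\xi,\eta])$ on $\calC$.
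\item[(ii)] There is no local hamiltonian Lie algebroid whose momentum section has zero locus $\calC$ and is irreducible at $\Phi_0$, and whose anchor restricts to $\rho$ on $\calC$.
\end{itemize}
\end{Theorem}
\begin{proof}
Let $L$ be the space of formal sections of $E$.

(i) With such a bracket, $L$ is a linearly compact Lie algebra and (R0) holds. Lem.~\ref{lem:Automatic}, applied to constant parameters, gives (R2). Lems.~\ref{lem:Complete} and~\ref{lem:Linear} give (R1), (R3), and (R4). So $L$ has a realization, and $\gw(L)\geq n$ by Thm.~\ref{thm:Rigid}. But $\gw(L)\leq n-1$ by Lem.~\ref{lem:Growth}.

(ii) Given such a Lie algebroid, we equip $L$ with the Lie bracket $[\xi,\eta]_0=-\calT_{\Phi_0}(\xi,\eta)$ of Lem.~\ref{lem:Flat}. Using fibre coordinates on $F$, we extend $\xi\in L$ to the field dependent parameter
\[
  a_\xi(\Phi)=\xi-\vartheta_{\Phi_0}(\Phi-\Phi_0)\,\xi\,,
\]
which satisfies $a_\xi=\xi$ and $Da_\xi=0$ at $\Phi_0$. We set $\rho'(\xi)=\rho(a_\xi)$ and $\beta'(\xi)=\beta(a_\xi)$. This does not change $r$, $b$, or $K$, so the conclusions of Lem.~\ref{lem:Complete} still hold. The anchor preserves brackets, and Lem.~\ref{lem:Automatic} applies with $a''=[a_\xi,a_\eta]$. Therefore (R0) and (R2) hold for $\rho'$ and $\beta'$, up to $\rho$ and $\beta$ of the error
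\[
  [a_\xi,a_\eta]-a_{[\xi,\eta]_0}
  =D_{\rho a_\xi}a_\eta-D_{\rho a_\eta}a_\xi
  -\bigl(\calT(a_\xi,a_\eta)+a_{[\xi,\eta]_0}\bigr)\,.
\]
The term in parentheses vanishes at $\Phi_0$. So does its covariant derivative, because $D\calT$ and all $Da_\xi$ vanish there. The first two terms vanish at $\Phi_0$. If $\xi,\eta\in K$, their derivatives vanish as well, since then both the anchor and the covariant derivative are zero at $\Phi_0$. Thus $L$ has a first order realization, and we reach the same contradiction as in (i).
\end{proof}

\begin{Corollary}
\label{cor:ADM}
Let $n\geq4$. The following statements hold on the ADM phase space, and in every neighborhood of the jet at $x$ of a vacuum $\Phi_0$.
\begin{itemize}
\item[(i)] Let $A_\Phi$ be a differential operator from the sections of a finite rank vector bundle to lapses and shifts that is surjective on formal sections at $\Phi_0$. Then there is no field independent bidifferential Lie bracket such that
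\[
  \{\calH[A\xi],\calH[A\eta]\}=\calH\bigl[A[\xi,\eta]\bigr]\,,
\]
not even up to local terms that are quadratic in the constraints.
\item[(ii)] The constraints $\calH[N,X]$ are not the momentum section of a local hamiltonian Lie algebroid for the canonical symplectic form, whatever its anchor, bracket, and connection.
\end{itemize}
\end{Corollary}
\begin{proof}
(i) On $\calC_\ADM$ the hamiltonian vector field of $\calH[A\xi]$ is $\rho_\ADM(A\xi)$, and that of a term quadratic in the constraints is zero. So $\rho_\ADM\circ A$ would be a Lie algebra action, possibly after changing the sign of the bracket. This contradicts Ex.~\ref{ex:Canonical} and Thm.~\ref{thm:Canonical}(i).

(ii) By (H2), the 1-form $\iota_{\rho(e)}\omega$ is equal to $\delta\calH[e]$ on $\calC_\ADM$. Hence the anchor restricts to $\rho_\ADM$, up to a sign convention. The constraints are irreducible, so Thm.~\ref{thm:Canonical}(ii) applies.
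\end{proof}

\subsection{On the hypotheses}
\label{sec:Hypotheses}

\begin{Remark}
The bound on the dimension is sharp. For $n=3$ there are no gravitons, and the constraints of the Chern--Simons formulation generate an action of the $\frakk$-valued functions on $\Sigma$ \cite{AT86,Wit88}. The finiteness of the rank of $E$ is needed as well, since the spacetime vector fields of Ex.~\ref{ex:Standard} can be viewed as parameters on $\Sigma$ with infinitely many components.
\end{Remark}

\begin{Remark}
Some hypothesis on the background is necessary in Thm.~\ref{thm:Canonical}(i). Suppose that $n$ scalar curvature invariants $I^a$ of the development are independent at $x$, so that they are intrinsic coordinates in the sense of \cite{BK60}. Their restrictions to $\Sigma$ are differential operators of the data, and the map $e\mapsto(\rho_\ADM(e)\cdot I^a)_a$ is pointwise and invertible. Let $A$ be its inverse and $\rho=\rho_\ADM\circ A$. Then $\rho(\xi)\cdot I^a=\xi^a$. The commutator $[\rho(\xi),\rho(\eta)]$ is a gauge transformation that annihilates all $I^a$, so it is zero. Near such data the gauge transformations can thus be abelianized locally on the constraint set. The theorem shows that no construction of this kind extends smoothly to Minkowski, de Sitter, or anti-de Sitter space.
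\end{Remark}

\begin{Remark}
Our results do not exclude nonlocal constructions, nor extensions of the phase space that violate (C1), as happens when a clock field or a reference fluid breaks the symmetry of the vacuum. Thm.~\ref{thm:Canonical}(ii) also leaves open Lie algebroids with a reducible momentum section or with infinitely many fields. A version of the conjecture of Blohmann and Weinstein can hold only in one of these wider senses.
\end{Remark}

\begin{thebibliography}{BDGH01}

\bibitem[AT86]{AT86} A.~Ach\'ucarro and P.~K. Townsend, A Chern--Simons action for three-dimensional anti-de Sitter supergravity theories, \emph{Phys. Lett. B} 180 (1986), 89--92.

\bibitem[BDK01]{BDK01} B.~Bakalov, A.~D'Andrea, and V.~G. Kac, Theory of finite pseudoalgebras, \emph{Adv. Math.} 162 (2001), 1--140.

\bibitem[BBH95]{BBH95} G.~Barnich, F.~Brandt, and M.~Henneaux, Local BRST cohomology in Einstein--Yang--Mills theory, \emph{Nuclear Phys. B} 455 (1995), 357--408.

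\bibitem[BK60]{BK60} P.~G. Bergmann and A.~Komar, Poisson brackets between locally defined observables in general relativity, \emph{Phys. Rev. Lett.} 4 (1960), 432--433.

\bibitem[BK72]{BK72} P.~G. Bergmann and A.~Komar, The coordinate group symmetries of general relativity, \emph{Internat. J. Theoret. Phys.} 5 (1972), 15--28.

\bibitem[BDN82]{BDN82} J.~J. van der Bij, H.~van Dam, and Y.~J. Ng, The exchange of massless spin-two particles, \emph{Physica A} 116 (1982), 307--320.

\bibitem[Bla06]{Bla06} A.~D. Blaom, Geometric structures as deformed infinitesimal symmetries, \emph{Trans. Amer. Math. Soc.} 358 (2006), 3651--3671.

\bibitem[Blat70]{Blat70} R.~J. Blattner, A theorem of Cartan and Guillemin, \emph{J. Differential Geometry} 5 (1970), 295--305.

\bibitem[Blo23]{Blo23} C.~Blohmann, The homotopy momentum map of general relativity, \emph{Int. Math. Res. Not.} (2023).

\bibitem[BFW13]{BFW13} C.~Blohmann, M.~C.~B. Fernandes, and A.~Weinstein, Groupoid symmetry and constraints in general relativity, \emph{Commun. Contemp. Math.} 15 (2013), 1250061.

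\bibitem[BSW23]{BSW23} C.~Blohmann, M.~Schiavina, and A.~Weinstein, A Lie--Rinehart algebra in general relativity, \emph{Pure Appl. Math. Q.} 19 (2023), arXiv:2201.02883.

\bibitem[BW24]{BW24} C.~Blohmann and A.~Weinstein, Hamiltonian Lie algebroids, \emph{Mem. Amer. Math. Soc.} 295 (2024), arXiv:1811.11109.

\bibitem[BDS24]{BDS24} M.~Bojowald, E.~I. Duque, and A.~Shah, Hypersurface deformations, arXiv:2410.18807.

\bibitem[BDGH01]{BDGH01} N.~Boulanger, T.~Damour, L.~Gualtieri, and M.~Henneaux, Inconsistency of interacting, multi-graviton theories, \emph{Nuclear Phys. B} 597 (2001), 127--171.

\bibitem[BrK95]{BrK95} J.~D. Brown and K.~V. Kucha\v{r}, Dust as a standard of space and time in canonical quantum gravity, \emph{Phys. Rev. D} 51 (1995), 5600--5629.

\bibitem[Cal61]{Cal61} E.~Calabi, On compact, Riemannian manifolds with constant curvature.~I, \emph{Proc. Sympos. Pure Math.} 3 (1961), 155--180.

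\bibitem[Dir58]{Dir58} P.~A.~M. Dirac, The theory of gravitation in Hamiltonian form, \emph{Proc. Roy. Soc. London A} 246 (1958), 333--343.

\bibitem[FK02]{FK02} D.~Fattori and V.~G. Kac, Classification of finite simple Lie conformal superalgebras, \emph{J. Algebra} 258 (2002), 23--59.

\bibitem[GP13]{GP13} R.~Gambini and J.~Pullin, Loop quantization of the Schwarzschild black hole, \emph{Phys. Rev. Lett.} 110 (2013), 211301.

\bibitem[Gui68]{Gui68} V.~Guillemin, A Jordan--H\"older decomposition for a certain class of infinite dimensional Lie algebras, \emph{J. Differential Geometry} 2 (1968), 313--345.

\bibitem[GS64]{GS64} V.~Guillemin and S.~Sternberg, An algebraic model of transitive differential geometry, \emph{Bull. Amer. Math. Soc.} 70 (1964), 16--47.

\bibitem[HT92]{HT92} M.~Henneaux and C.~Teitelboim, \emph{Quantization of gauge systems}, Princeton University Press, 1992.

\bibitem[HMRS26]{HMRS26} O.~Hrytseniak, L.~Mrini, A.~Riello, and M.~Schiavina, Reduction and superselection of General Relativity on a null surface with boundary, arXiv:2612.10036.

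\bibitem[IK85]{IK85} C.~J. Isham and K.~V. Kucha\v{r}, Representations of spacetime diffeomorphisms.~II. Canonical geometrodynamics, \emph{Ann. Physics} 164 (1985), 316--333.

\bibitem[Kha17]{Kha17} I.~Khavkine, The Calabi complex and Killing sheaf cohomology, \emph{J. Geom. Phys.} 113 (2017), 131--169.

\bibitem[LW90]{LW90} J.~Lee and R.~M. Wald, Local symmetries and constraints, \emph{J. Math. Phys.} 31 (1990), 725--743.

\bibitem[Mar96]{Mar96} F.~G. Markopoulou, Gravitational constraint combinations generate a Lie algebra, \emph{Classical Quantum Gravity} 13 (1996), arXiv:gr-qc/9601038.

\bibitem[Marv93]{Marv93} M.~Marvan, On zero-curvature representations of partial differential equations, in: \emph{Differential geometry and its applications (Opava, 1992)}, Silesian University, 1993, 103--122.

\bibitem[Rob61]{Rob61} I.~Robinson, Null electromagnetic fields, \emph{J. Math. Phys.} 2 (1961), 290--291.

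\bibitem[Tei73]{Tei73} C.~Teitelboim, How commutators of constraints reflect the spacetime structure, \emph{Ann. Physics} 79 (1973), 542--557.

\bibitem[Wal86]{Wal86} R.~M. Wald, Spin-two fields and general covariance, \emph{Phys. Rev. D} 33 (1986), 3613--3625.

\bibitem[Wit88]{Wit88} E.~Witten, $2+1$ dimensional gravity as an exactly soluble system, \emph{Nuclear Phys. B} 311 (1988), 46--78.

\end{thebibliography}

\end{document}
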